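\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\baselinestretch}{1.09}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
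\newcommand{\fU}{\mathfrak{U}}
\newcommand{\Hc}{\mathrm{H}^\bullet_{\mathrm{c}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tU}{\widetilde{U}}

\title{Parahoric classicality via the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrera Salazar and Williams proved that parahoric overconvergent cohomology agrees with classical cohomology at every Hecke eigensystem of non-critical slope, where one slope bound is imposed for each simple root outside the Levi. We give a short proof of their theorem, with the same bounds and in the same generality, that uses neither theta operators nor any BGG resolution. We filter the kernel of specialisation by duals of highest weight modules. The Casimir operator constrains the highest weights, and a supremum norm on matrix coefficients turns each constraint into a slope bound.
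\end{abstract}

\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}
\setlength{\parskip}{3pt}

\section{Introduction}

\subsection{Context}
Let $\cG$ be a connected reductive group over $\Q$ whose base change $G$ to $\Qp$ is quasi-split, and let $\lambda$ be a dominant algebraic weight. The dual of the algebraic representation $V_\lambda^G$ is a quotient of various spaces of $p$-adic distributions. Taking cohomology of a locally symmetric space $S_K$ gives a \emph{specialisation map} from overconvergent to classical cohomology. To build eigenvarieties or $p$-adic $L$-functions from these groups, one needs to know at which Hecke eigensystems specialisation is an isomorphism.

For modular forms, Stevens \cite{Ste94} showed that it suffices for the $U_p$-eigenvalue to have small valuation. Ash--Stevens \cite{AS08} and Urban \cite{Urb11} extended this to general groups, working at Iwahori level with a single Hecke operator. Barrera Salazar and Williams \cite{BW21} then attached distribution modules $\D^Q_{\lambda,s}$ to every standard parabolic $Q\subset G$, and proved a criterion that treats the simple roots separately. It is stronger than the earlier criteria even when $Q$ is a Borel.

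\subsection{Methods and results}
Let $\alpha_1,\dots,\alpha_m$ be the simple roots of $G$ that are not roots of the Levi of $Q$. For each $i$, choose $t_i$ in the monoid $T^+$ of \S\ref{sec:parahoric} with $v_p(\alpha_i(t_i))<0$, and let $U_i$ be the associated normalised Hecke operator. We reprove the main theorem of \cite{BW21} (Theorem A there, stated precisely as Theorem 4.4).

\begin{theoremintro}[Barrera Salazar--Williams]\label{thm:intro}
Suppose $K_p$ is contained in the parahoric subgroup attached to $Q$. Let $\phi$ be a system of Hecke eigenvalues such that
\[
v_p(\phi(U_i)) < -\big[\langle\lambda,\alpha_i^\vee\rangle+1\big]\, v_p(\alpha_i(t_i)) \qquad\text{for } i=1,\dots,m.
\]
Then for every $0\le s\le\infty$, specialisation is an isomorphism of generalised eigenspaces
\[
\Hc\big(S_K,\D^Q_{\lambda,s}\big)_\phi \xrightarrow{\ \sim\ } \Hc\big(S_K,V_\lambda^{G,\vee}\big)_\phi .
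\]
\end{theoremintro}

Here $s$ is the degree of analyticity, and $s=\infty$ means locally analytic distributions.

The proof in \cite[\S4]{BW21} starts from the locally analytic BGG sequence of Jones \cite{Jon11} and Urban \cite{Urb11}. It embeds the parahoric modules in Iwahori ones, determines how each theta operator acts on them, deduces a parahoric BGG sequence, and then climbs a chain of parabolics from $Q$ to $G$. We replace all of this with two observations, proved directly in \S\ref{sec:filtration} and \S\ref{sec:norms}.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(1)] Polynomial functions on the big cell, taken modulo $V_\lambda^G$, have a finite filtration by highest weight modules. Comparing Casimir eigenvalues shows that for each highest weight $\mu$ that occurs, some $\alpha_i$ has coefficient at least $\langle\lambda,\alpha_i^\vee\rangle+1$ in $\lambda-\mu$.
\item[(2)] On the dual of such a piece, the supremum of matrix coefficients is a norm in which the Hecke operator of any $t\in T^+$ is bounded by $|\mu(t)/\lambda(t)|$.
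\end{itemize}
On each piece, therefore, one of the $U_i$ is too small to have eigenvalue $\phi(U_i)$, and the theorem follows by d\'evissage. The parabolic $Q$ stays fixed throughout, and we never need to identify the pieces or construct maps between induced modules.

\subsection{A note on assumptions}
Our setting is that of \cite[\S\S2--3]{BW21}. In particular $G$ may be ramified, $K$ need not be neat, and the $t_i$ need not be central in the Levi. As there, the Hecke algebra is taken to be commutative. The integral models are left unspecified in \cite{BW21}; we take the usual ones, and list in \S\ref{sec:parahoric} the three properties we use.

From \cite{BW21} we take only definitions. Beyond the basic structure theory of reductive groups and their Lie algebras, we quote three results, each stated where it is needed: Amice's theorem on the density of polynomials, the existence of finite cochain complexes for $S_K$, and Serre's Riesz theory. We prove the compactness statement that we need.

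\subsection{Comparison to the literature}
Bounding a Hecke operator on the non-classical part of the coefficients is the strategy already used in \cite{Ste94,AS08,Urb11}. Closest to our argument is \cite[\S2.6]{Loe11} (with its corrigendum), for groups compact modulo centre at infinity. There Loeffler allows any parabolic, and bounds a single operator by locating the non-classical weights in Verma modules. Root-by-root bounds were obtained before \cite{BW21} by Ta\"ibi \cite{Tai16}, in degree $0$ and from Jones's sequence, and by Williams \cite{Wil18}, for $\mathrm{SL}_3$ by lifting explicitly in two stages.

The individual ideas below also have precedents. The Casimir computation and the highest weight filtration are those of the algebraic proof of the character formula; see \cite{BGG71} and \cite[Ch.~9--10]{Kac90}. Filtering an analytic induction by means of $\fg$-modules is the method of Orlik--Strauch \cite{OS15}. The link between highest weights, invariant norms and slopes is found in work of Emerton \cite[\S4.4]{Eme06} and Breuil \cite[\S3]{Bre16}, and classicality is proved by excluding constituents one at a time in \cite{BHS17}. A possibly incomplete norm is used to bound slopes in \cite[\S7.3]{AIP15}. Our contribution is to combine these ideas, through the norm \eqref{eq:norm}, into an elementary proof of Theorem \ref{thm:intro} in all cohomological degrees.

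\section{Preliminaries and structure theory}

\subsection{Notation and root data}\label{sec:roots}
Fix a finite extension $L/\Qp$ that splits $G$ and contains the eigenvalues under consideration, and put $|\cdot|=p^{-v_p(\cdot)}$. Roots, Lie algebras and representations are all taken over $L$.

Fix a maximal torus and a Borel subgroup $T\subset B=TN$ of $G$, with simple roots $\Delta$. Let $Q=L_QN_Q$ be a parabolic containing $B$, and let $\Delta_Q\subset\Delta$ be the set of simple roots of its Levi $L_Q\supset T$, so that
\[
\Delta\setminus\Delta_Q=\{\alpha_1,\dots,\alpha_m\}.
\]
(The chain of parabolics in the statement of \cite[Thm.~4.4]{BW21} amounts to this numbering.) A superscript minus denotes the opposite group, gothic letters denote Lie algebras, and $\fU$ denotes an enveloping algebra.

Let $\delta$ be half the sum of the positive roots, so $\langle\delta,\alpha^\vee\rangle=1$ for $\alpha\in\Delta$. The Killing form of $[\fg,\fg]$ induces a rational symmetric form $(\ ,\ )$ on characters of $T$. It is positive definite on the span of the roots, and $\langle\mu,\alpha^\vee\rangle=2(\mu,\alpha)/(\alpha,\alpha)$. The associated Casimir element $\Omega\in\fU(\fg)$ is $\Ad(G)$-invariant, and (see \cite[\S22]{Hum72})
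\begin{equation}\label{eq:casimir}
\Omega\in\omega+\fn^-\fn, \qquad\text{where } \omega\in\fU(\ft) \text{ satisfies } \mu(\omega)=(\mu,\mu+2\delta)\text{ for all }\mu.
\end{equation}

\subsection{Parahoric subgroups}\label{sec:parahoric}
Write $\cG=\mathrm{Res}_{F/\Q}\,\cG'$ for a number field $F$ (possibly $\Q$). At each $v|p$ we take a model of $\cG'$ over $\cO_v$ adapted to $T$: a reductive model in the unramified case, and in general the Bruhat--Tits model at a point of the apartment of $T$ \cite{BT84}. The parahoric $J\subset G(\Zp)$ consists of the elements whose reduction modulo each $v|p$ lies in $Q$. Put
\[
J^-=J\cap N_Q^-(\Qp),\qquad L_0=L_Q(\Zp),\qquad N_0=N_Q(\Zp),
\]
\[
T^+=\{t\in T(\Qp): |\alpha(t)|\geq 1\text{ for all }\alpha\in\Delta\},
\]
and let $\Sigma\subset G(\Qp)$ be the monoid generated by $J$ and $T^+$. The models enter only through the following standard properties.

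\begin{itemize}\setlength{\itemsep}{2pt}
\item[(M1)] We have $J=J^-L_0N_0$. If $\ell$ is a product of elements of $L_0$ and $T^+$, then $\ell^{-1}N_0\ell\subset N_0$ and $\ell J^-\ell^{-1}\subset J^-$.

\item[(M2)] Root co-ordinates identify the varieties $N_Q$ and $N_Q^-$ with affine $d$-space, sending $1$ to $0$ and (after rescaling) both $N_0$ and $J^-$ to $\Zp^d$. If $f$ is a regular function on the big cell $Q^-N_Q$, then $(n,u)\mapsto f(nu)$ is given on $N_0\times J^-$ by one convergent power series. (Indeed $nu\equiv n$ modulo each $v|p$, and the big cell is open in the model.)

\item[(M3)] Each finite-dimensional algebraic representation of $L_Q$ contains an $L_0$-stable $\cO_L$-lattice with a basis of weight vectors. (For a reductive model, use a representation of the split group over $\cO_L$. In general, use the unit ball of the norm attached to the chosen point of the apartment.)
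\end{itemize}

\section{Parahoric overconvergent cohomology}

Fix an open compact subgroup $K=K^pK_p$ of the finite adelic points of $\cG$, with $K_p\subset J$, and let $S_K$ be the locally symmetric space of level $K$. Fix a dominant algebraic weight $\lambda$ that is trivial on $Z(K)=Z_{\cG}(\Q)\cap K$.

\subsection{Functions and distributions}\label{sec:distributions}
We realise $V_\lambda^G$ as the regular functions on $G$ satisfying $f(bg)=\lambda(b)f(g)$ for $b\in B^-$, with $G$ acting by right translation. We realise $V_\lambda^{L_Q}$ in the same way, and let $Q^-$ act on it through $L_Q$.

For an integer $s\geq0$, let $\A_s$ be the Banach space of functions $N_0=\Zp^d\to V_\lambda^{L_Q}$ that are analytic on each coset of $p^s\Zp^d$, and let $\A_\infty=\varinjlim\A_s$. We extend such functions to $Q^-(\Qp)N_0$ by the rule
\begin{equation}\label{eq:rule}
f(qg)=q\cdot f(g),\qquad q\in Q^-.
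\end{equation}
By (M1) this set is stable under right multiplication by $\Sigma$, which acts on $\A_s$ by the continuous operators $(gf)(h)=f(hg)$. The continuous dual $\D_s=\D^Q_{\lambda,s}$ has the right action $(xg)(f)=x(gf)$.

Let $M\subset\A_0$ be the space of polynomial functions. Equivalently, $M$ consists of the regular maps $Q^-N_Q\to V_\lambda^{L_Q}$ satisfying \eqref{eq:rule}. We record its basic properties.
\begin{itemize}\setlength{\itemsep}{2pt}
\item The big cell is open in $G$ and stable under right multiplication by $Q$. So $M$ is a $\fg$-module and, compatibly, a union of finite-dimensional algebraic representations of $Q$. As $Q$ is connected, every $\fg$-submodule of $M$ is $Q$-stable.

\item As a $T$-module, $M=L[N_Q]\otimes V_\lambda^{L_Q}$. Its weights therefore have the form $\lambda-\sum_{\alpha\in\Delta}c_\alpha\alpha$ with $c_\alpha\in\Z_{\geq0}$. They have finite multiplicity, and $\lambda$ has multiplicity one.

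\item Sending $f$ to $g\mapsto[\ell\mapsto f(\ell g)]$ embeds $V_\lambda^G$ in $M$. Restriction then gives the $\Sigma$-equivariant specialisation map $\D_s\to V_\lambda^{G,\vee}$. It is surjective, as $\D_s$ separates the points of $V_\lambda^G$.

\item By Amice's theorem \cite{Ami64}, the polynomials $\lfloor k/p^s\rfloor!\binom{z}{k}$, $k\geq0$, form an orthonormal basis of the $s$-analytic functions on $\Zp$. Hence $M$ is dense in $\A_s$. We may thus write $\D_0\supset\D_1\supset\cdots$, with intersection $\D_\infty$.
\end{itemize}

\begin{lemma}\label{lem:taylor}
Let $x\in\D_0$ and $f\in M$. The function $u\mapsto x(uf)$ is bounded on $J^-$. It is identically zero if and only if $x$ kills $\fU(\fn_Q^-)f$.
\end{lemma}
\begin{proof}
By (M2), in multi-index notation $uf=\sum_\kappa u^\kappa f_\kappa$ with $f_\kappa\to0$ in $\A_0$. Up to factorials the $f_\kappa$ are the partial derivatives of $uf$ at the identity, so they span $\fU(\fn_Q^-)f$. Now $x(uf)=\sum_\kappa x(f_\kappa)u^\kappa$ is a convergent power series on $\Zp^d$. Such a series is bounded, and vanishes identically exactly when its coefficients do.
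\end{proof}

\subsection{Hecke operators and cochains}\label{sec:cochains}
Let $X$ be a right $L[\Sigma]$-module on which $Z(K)$ acts trivially. It defines a sheaf on $S_K$, and we abbreviate $\Hc(X)=\Hc(S_K,X)$. For $t\in T^+$, the normalised Hecke operator on this space is
\[
U_t=\lambda(\zeta(t))^{-1}[K_ptK_p],
\]
where $\zeta(t)\in tT(\Zp)$ is fixed by a choice of uniformisers. In \cite[\S3.4]{BW21} this scalar is instead built into the action of $t$, called the $*$-action. We need only that $|\lambda(\zeta(t))|=|\lambda(t)|$.

For the rest of this section, suppose $K$ is neat. Triangulating the Borel--Serre compactification of $S_K$ gives the following (see \cite[\S4.2]{Urb11} and \cite[\S2.1, \S3.3]{Han17}).
\begin{quote}
There is a bounded complex $C^\bullet(X)$ computing $\Hc(X)$, functorially in $X$, whose terms are finite direct sums of copies of $X$. Its differentials are matrices over $\Z[K_p]$. The operator $[K_ptK_p]$ is induced by a chain map given by matrices whose entries are $\Z$-linear combinations of elements of $K_ptK_p$. None of these matrices depends on $X$.
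\end{quote}
Write $\tU_t$ for the resulting lift of $U_t$ to $C^\bullet(X)$. The $U_t$ commute, but their lifts need not.

Fix $t_1,\dots,t_m\in T^+$ with $|\alpha_i(t_i)|>1$, and put
\[
U_i=U_{t_i},\qquad \tU_i=\tU_{t_i},\qquad U=U_1\cdots U_m,\qquad \tU=\tU_1\cdots\tU_m .
\]

\subsection{Compact operators and generalised eigenspaces}
We use two facts from \cite[\S2, \S7]{Ser62} about an operator $\Phi$ on an $L$-Banach space $E$. Firstly, $\Phi$ is compact (a limit of operators of finite rank) if and only if it takes bounded sets to relatively compact sets. Compactness therefore passes to closed stable subspaces and to the quotients by them. Secondly, if $\Phi$ is compact and $b\in L^\times$, there is a $\Phi$-stable \emph{Riesz decomposition}
\begin{equation}\label{eq:riesz}
E=E'\oplus E'',\qquad \dim E'<\infty,\qquad \Phi-b\text{ nilpotent on }E'\text{ and bijective on }E''.
\end{equation}
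This persists if only a power $\Phi^k$ is compact: decompose for $\Phi^k-b^k$, then split the finite-dimensional summand further. As $E'$ and $E''$ are the kernel and image of all large powers of $\Phi-b$, they are respected by linear maps commuting with $\Phi$.

Let $s<\infty$. By a \emph{subquotient} of $\D_s$ we mean a quotient of two closed $\Sigma$-stable subspaces.

\begin{lemma}\label{lem:compact}
Let $\Phi$ be a product of the operators $\tU_1,\dots,\tU_m$ in which each occurs at least once. Then a power of $\Phi$ is compact on $C^\bullet(X)$ for every subquotient $X$ of $\D_s$.
\end{lemma}
\begin{proof}
For $\ell$ as in (M1) and $t\in T^+$, we have $\ell Jt\subset J\ell L_0tJ$. Hence the entries of $\Phi^k$ are linear combinations of elements of sets $J\ell J$, where $\ell$ is a word in $L_0$ and the $t_i$ containing each $t_i$ at least $k$ times. It suffices to show that for large $k$, every such $\ell$ is compact on $\A_s$; its transpose is then compact on $\D_s$.

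The positive roots involving $\alpha_i$ span an $L_Q$-stable subspace of $\fn_Q$, and these $m$ subspaces together span $\fn_Q$. If $\Lambda_i$ is a lattice as in (M3) in the $i$th of them, then $\Ad(\ell^{-1})\Lambda_i\subset\alpha_i(t_i)^{-k}\Lambda_i$. So $\Ad(\ell^{-1})\to0$ on $\fn_Q$ as $k\to\infty$, uniformly in $\ell$. For large $k$, the polynomial map
\[
y(n)=\ell^{-1}n\ell=\exp\big(\Ad(\ell^{-1})\log n\big)
\]
therefore has all its coefficients in $p^{s+1}\Zp$. Expand $f\in\A_s$ on $p^s\Zp^d$ as $\sum_\kappa b_\kappa(f)(y/p^s)^\kappa$, where $\|b_\kappa(f)\|\le\|f\|$. Then
\[
(\ell f)(n)=\ell\cdot f(y(n))=\sum\nolimits_\kappa \big(\ell\cdot b_\kappa(f)\big)\,\big(y(n)/p^s\big)^\kappa .
\]
The polynomial $(y(n)/p^s)^\kappa$ has norm at most $p^{-|\kappa|}$, so this expresses $\ell$ as a convergent sum of operators of finite rank.
\end{proof}

For $\ba=(a_1,\dots,a_m)\in(L^\times)^m$, let $\Hc(X)_\ba$ be the subspace of classes killed by a power of every $U_i-a_i$. Put $a=a_1\cdots a_m$.

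\begin{corollary}\label{cor:exact}
A short exact sequence of subquotients of $\D_s$ induces a long exact sequence of the spaces $\Hc(-)_\ba$.
\end{corollary}
\begin{proof}
Apply \eqref{eq:riesz} to $\tU-a$. The summands $C^\bullet(-)'$ form a short exact sequence of finite-dimensional complexes, whose cohomology groups are the generalised $a$-eigenspaces of $U$. These contain $\Hc(-)_\ba$, and on finite-dimensional spaces, passing to joint generalised eigenspaces is exact.
\end{proof}

\section{The parahoric classicality theorem}

\subsection{Statement}
For $i=1,\dots,m$, define the critical slope
\[
h_i^{\mathrm{crit}}=-\big[\langle\lambda,\alpha_i^\vee\rangle+1\big]\,v_p(\alpha_i(t_i)).
\]

\begin{theorem}\label{thm:main}
Let $K$ be any level with $K_p\subset J$, and let $0\le s\le\infty$. If $v_p(a_i)<h_i^{\mathrm{crit}}$ for all $i$, then specialisation induces an isomorphism
\[
\Hc(S_K,\D_s)_\ba\xrightarrow{\ \sim\ }\Hc\big(S_K,V_\lambda^{G,\vee}\big)_\ba .
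\]
\end{theorem}

Specialisation commutes with the whole Hecke algebra. Theorem \ref{thm:intro} thus follows on taking $a_i=\phi(U_i)$ and passing to the $\phi$-generalised eigenspace on both sides.

\subsection{A highest weight filtration}\label{sec:filtration}

\begin{proposition}\label{prop:filtration}
There is a finite chain of $\fg$-submodules
\[
V_\lambda^G=M_0\subset M_1\subset\cdots\subset M_r=M
\]
in which each $M_j/M_{j-1}$ is generated by a vector $f_j$ that is killed by $\fn$ and has weight
\[
\mu_j=\lambda-\sum_{\alpha\in\Delta}c_\alpha\alpha,\qquad c_\alpha\geq0,\qquad c_{\alpha_i}\geq\langle\lambda,\alpha_i^\vee\rangle+1\ \text{ for some } i=i(j).
\]
\end{proposition}

\begin{proof}
We first check that $\Omega$ acts on $M$ by the scalar $\lambda(\omega)$. Define $\varepsilon:M\to L$ by $\varepsilon(f)=f(1)(1)$. For $b\in B^-$ we have $f(b)(1)=\lambda(b)\varepsilon(f)$. Differentiating, $\varepsilon$ kills $\fn^-M$ and $\varepsilon(Hf)=\lambda(H)\varepsilon(f)$ for $H\in\ft$. By \eqref{eq:casimir}, $\varepsilon$ kills $(\Omega-\lambda(\omega))M$. This subspace is $Q$-stable, and $\varepsilon(\ell nf)=f(n)(\ell)$ for $\ell\in L_Q$ and $n\in N_Q$, so it is zero.

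Suppose $M_{j-1}\neq M$ has been constructed. Among the weights $\mu=\lambda-\sum c_\alpha\alpha$ of $M/M_{j-1}$, choose one with $\sum c_\alpha$ minimal, and call it $\mu_j$. A non-zero vector $f_j$ of this weight is killed by $\fn$; define $M_j$ by $M_j/M_{j-1}=\fU(\fg)f_j$. The $c_\alpha$ are not all zero, since $M_0$ contains the $\lambda$-weight space of $M$. By \eqref{eq:casimir}, $\Omega$ acts on $f_j$ by $\mu(\omega)$. Therefore
\begin{equation}\label{eq:sphere}
0=\lambda(\omega)-\mu(\omega)=(\lambda-\mu,\ \lambda+\mu+2\delta)=\sum_{\alpha\in\Delta}c_\alpha\frac{(\alpha,\alpha)}{2}\Big(\langle\lambda,\alpha^\vee\rangle+\langle\mu,\alpha^\vee\rangle+2\Big).
\end{equation}
The brackets cannot all be positive, so for some $\alpha\in\Delta$ we have
\[
\langle\mu,\alpha^\vee\rangle\le-\langle\lambda,\alpha^\vee\rangle-2<0.
\]
Now $f_j$ is a highest weight vector in a finite-dimensional representation of $L_Q$, so $\mu$ is dominant for $L_Q$. Hence $\alpha\notin\Delta_Q$; that is, $\alpha$ is one of the $\alpha_i$. As $\langle\beta,\alpha^\vee\rangle\le0$ for simple roots $\beta\neq\alpha$, we obtain the required bound:
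\[
2c_\alpha\ \geq\ \langle\lambda-\mu,\alpha^\vee\rangle\ \geq\ 2\langle\lambda,\alpha^\vee\rangle+2 .
\]

Finally, \eqref{eq:sphere} says that $\nu=\lambda-\mu$ satisfies $(\nu,\nu)=2(\nu,\lambda+\delta)$, which has finitely many solutions in the root lattice. The corresponding weight spaces of $M$ have finite total dimension, and each step uses up at least one dimension. So the process stops.
\end{proof}

\subsection{Norms on the graded pieces}\label{sec:norms}
Fix $s<\infty$, and let $\Fil^j\subset\D_s$ be the annihilator of $M_j$. This subspace is closed. It is stable under $L_0$, $N_0$ and $T^+$ because $M_j$ is $Q$-stable, and under $J^-$ by Lemma \ref{lem:taylor}. As $M$ is dense in $\A_s$, we obtain a $\Sigma$-stable filtration
\begin{equation}\label{eq:fil}
\D_s\supset\Fil^0\supset\cdots\supset\Fil^r=0,\qquad \D_s/\Fil^0=V_\lambda^{G,\vee}.
\end{equation}
Put $X_j=\Fil^{j-1}/\Fil^j$. Besides its Banach norm, $X_j$ has a second norm, not necessarily complete, in which the action of $T^+$ is easy to estimate.

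\begin{proposition}\label{prop:norm}
There is a $J$-invariant ultrametric norm $\|\cdot\|_j$ on $X_j$ such that
\[
\|xt\|_j\le|\mu_j(t)|\cdot\|x\|_j\qquad\text{for all }x\in X_j,\ t\in T^+.
\]
\end{proposition}

\begin{proof}
Let $W=\fU(\fq)f_j\subset M_j/M_{j-1}$. This is a finite-dimensional representation of $Q$ on which $N_Q$ acts trivially, and $M_j/M_{j-1}=\fU(\fn_Q^-)W$ by Poincar\'e--Birkhoff--Witt. Take a lattice $\Lambda\subset W$ as in (M3). Each weight of $W$ is $\mu_j$ minus a sum of simple roots, so $t\Lambda\subset\mu_j(t)\Lambda$ for $t\in T^+$.

If $x\in\Fil^{j-1}$ and $g\in\Sigma$, then $xg\in\Fil^{j-1}$ defines a linear form on $M/M_{j-1}$. We may therefore set
\begin{equation}\label{eq:norm}
\|x\|_j=\sup_{g\in J,\ w\in\Lambda}|(xg)(w)|=\sup_{u\in J^-,\ w\in\Lambda}|(xu)(w)|.
\end{equation}
The two suprema agree because $J=J^-L_0N_0$ and $L_0N_0$ preserves $\Lambda$. The first is visibly $J$-invariant. Apply Lemma \ref{lem:taylor} to lifts in $M_j$ of a basis of $\Lambda$. It shows that the second supremum is finite, and vanishes exactly when $x$ kills $\fU(\fn_Q^-)W$, that is, when $x\in\Fil^j$. So \eqref{eq:norm} is a norm on $X_j$. Lastly,
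\[
(xtu)(w)=\big(x\cdot tut^{-1}\big)(tw),
\]
where $tut^{-1}\in J^-$ and $tw\in\mu_j(t)\Lambda$. This gives the estimate.
\end{proof}

\begin{example}
Take $G=\mathrm{GL}_2$, $Q=B$ and $\lambda=(k,0)$. Then $M=L[z]$, the submodule $M_0$ consists of the polynomials of degree at most $k$, and $r=1$ with $f_1=z^{k+1}$. The norm on the kernel of specialisation is
\[
\|x\|_1=\sup_{c\in p\Zp}\Big|\,x\Big(\frac{z^{k+1}}{1+cz}\Big)\Big| .
\]
The element $\mathrm{diag}(1,p)$ substitutes $pz$ for $z$. This replaces $c$ by $pc$ and produces a factor $p^{k+1}$, which is the source of Stevens' bound $k+1$.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}
We may assume $K$ is neat. Indeed, $K$ has a neat open normal subgroup $K'$ with the same component at $p$. Cohomology at level $K$ is the space of $K/K'$-invariants at level $K'$, and this action commutes with the $U_i$ and with specialisation.

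Suppose first that $s<\infty$. By \eqref{eq:fil} and Corollary \ref{cor:exact}, it is enough to show that $\Hc(X_j)_\ba=0$ for each $j$. Let $i=i(j)$ be as in Proposition \ref{prop:filtration}, and give each term of $C^\bullet(X_j)$ the maximum of the norms $\|\cdot\|_j$ on its summands. By Proposition \ref{prop:norm} and the shape of the matrices in \S\ref{sec:cochains},
\[
\|\tU_t\|_j\le|\mu_j(t)/\lambda(t)|=\prod_{\alpha\in\Delta}|\alpha(t)|^{-c_\alpha}\qquad(t\in T^+).
\]
Every factor is at most $1$, and $c_{\alpha_i}\geq\langle\lambda,\alpha_i^\vee\rangle+1$. Hence
\[
\|\tU\|_j\le1,\qquad \|\tU_i\|_j\le p^{-h_i^{\mathrm{crit}}}<|a_i|.
\]
For $k$ large, $\Phi=\tU_i^k\,\tU$ and $b=a_i^ka$ therefore satisfy $\|\Phi\|_j<|b|$, so $\Phi-b$ is injective on $C^\bullet(X_j)$. By Lemma \ref{lem:compact}, a power of $\Phi$ is compact for the Banach topology, so \eqref{eq:riesz} shows that $\Phi-b$ is bijective. Thus $U_i^kU-b$ is bijective on $\Hc(X_j)$. Each class in $\Hc(X_j)_\ba$ is killed by a power of this operator, and so is zero.

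Now let $s=\infty$. For finite $s'$, write $C^\bullet(\D_{s'})=C'_{s'}\oplus C''_{s'}$ for the Riesz decomposition for $\tU-a$. Both summands decrease with $s'$. The first is finite-dimensional, so it is constant from some $s_0$ onwards. Intersecting, we find
\[
C^\bullet(\D_\infty)=C'_{s_0}\oplus\bigcap_{s'\geq s_0}C''_{s'},
\]
with $\tU-a$ bijective on the second summand. The inclusion $\D_\infty\subset\D_{s_0}$ therefore induces an isomorphism on the generalised $a$-eigenspaces of $U$, and so on $\Hc(-)_\ba$. This reduces us to the case already proved. \qed

\begin{remark}
Compact supports entered only through the complexes of \S\ref{sec:cochains}. Cohomology without supports, and cohomology of the Borel--Serre boundary, are computed by complexes of the same shape. The theorem and its proof hold for them too.
\end{remark}

\end{document}
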